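\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition*}{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\bz}{\mathbf z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Extreme values of Lerch zeta functions]{Extreme values of Lerch zeta functions beyond the resonance bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $\lambda$ and almost every $\alpha$, the maximum of $|L(\lambda,\alpha,1/2+it)|$ on $T\le t\le 2T$ is at least $(\log T)\exp(-2\sqrt{\log\log T})$ for all large $T$. The same holds for shifted Dirichlet polynomials with arbitrary bounded coefficients of positive mean square, and in this generality the exponent of $\log T$ is best possible. We also obtain a lower bound of Gaussian shape for the measure of the set of large values. The diagonal terms of a resonator with at most $T$ coefficients detect only values of order $\sqrt{\log T\log\log T}$. The method gives no new bound for the Riemann zeta function.
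\end{abstract}

\maketitle

\section{Introduction}

The resonance method produces the largest known values of the Riemann zeta function on the critical line, but they are smaller than Gaussian heuristics predict. In this paper we remove the corresponding deficit, up to a factor $(\log T)^{o(1)}$, for the Lerch zeta function
\[ L(\lambda,\alpha,s):=\sum_{n=0}^\infty \frac{e^{2\pi i\lambda n}}{(n+\alpha)^{s}} \]
with a generic shift $\alpha$.

\begin{theorem}\label{thm:lerch}
Let $\lambda$ be real. For almost every $\alpha$ in $(0,1]$ and all sufficiently large $T$,
\[ \max_{T\le t\le 2T}\Big|L\Big(\lambda,\alpha,\frac12+it\Big)\Big|\ge (\log T)\exp\big(-2\sqrt{\log\log T}\big). \]
\end{theorem}

We write $\log_2x:=\log\log x$ and $\log_3x:=\log\log\log x$. Building on work of Soundararajan \cite{So} and Aistleitner \cite{A}, Bondarenko and Seip \cite{BS1,BS2} proved that
\begin{equation}\label{eq:BS}
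\max_{1\le t\le T}\log|\zeta(1/2+it)|\ge (c+o(1))\sqrt{\frac{\log T\log_3T}{\log_2T}}
\end{equation}
with $c=1$, and de la Bret\`eche and Tenenbaum \cite{BT} reached $c=\sqrt2$. Farmer, Gonek, and Hughes \cite{FGH} conjectured that the true order is $\sqrt{\log T\log_2T}$. This is the standard deviation multiplied by $\sqrt{\log T}$, as for the largest of $T$ independent Gaussian variables. The mean square of the Lerch zeta function is of order $\log T$ \cite{GLS}, so here the same rule predicts values of order $\log T$.

Earlier results concern mainly the Hurwitz zeta function, that is, $\lambda=0$. For rational $\alpha$ one can use Dirichlet $L$-functions, and the analogue of \eqref{eq:BS} is due to Yang, Zhao, and Zhou \cite{YZZ}. Ramachandra and Sankaranarayanan treated rational and certain extremely well approximable $\alpha$ in \cite{RS1}, and found values of order $\sqrt{\log T}$ for general $\alpha$ in \cite{RS2}. We know of no published bound of larger order for almost every $\alpha$. Heap and Sahay \cite{HS} conjectured a Gaussian distribution for almost every $\alpha$, suggested the same for Lerch zeta functions, and asked about large deviations and maximal values.

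Our second theorem is a large deviation bound, and it requires no arithmetic property of the coefficients. Throughout the paper,
\[ \cL:=\exp\big(2\sqrt{\log_2T}\big). \]

\begin{theorem}\label{thm:general}
Let $(a_n)_{n\ge0}$ satisfy $|a_n|\le1$ and $\sum_{n\le x}|a_n|^2\gg x$ for large $x$. For almost every $\alpha$ in $(0,1]$ the following holds when $T$ is large enough. If $T\le N\le T\log T$ and $\sqrt{\log T}\le V\le(\log T)/\cL$, then
\begin{equation}\label{eq:measure}
\meas\Big\{T\le t\le2T:\ \Big|\sum_{0\le n\le N}\frac{a_n}{(n+\alpha)^{1/2+it}}\Big|\ge V\Big\}
\ge T\exp\Big(-\frac{\cL V^2}{\log T}\Big).
\end{equation}
When $a_n=e^{2\pi i\lambda n}$, the sum may be replaced by $L(\lambda,\alpha,1/2+it)$.
\end{theorem}

The range of $V$ is best possible up to the factor $\cL$. To see this, take independent random signs $a_n$ and omit the term $n=0$. By Hoeffding's inequality, for given $t$, $\alpha$, and $N\le T^2$ the sum exceeds $C\log T$ with probability at most $T^{-100}$, if $C$ is large. We apply this to integers $T$ and a grid of mesh $T^{-4}$ in $(t,\alpha)$. The Borel--Cantelli lemma then shows that, almost surely, all the sums in \eqref{eq:measure} are $O_\alpha(\log T)$.

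It is instructive to compare these results with what resonance gives. For transcendental $\alpha$, the numbers $n+\alpha$ are multiplicatively independent. The diagonal terms in the resonance method are therefore computed by replacing $(n+\alpha)^{-it}$ with independent variables $z_n$ on the unit circle. In \cite{A,BS1,BS2} the resonator may be very long, but it has at most $T$ terms.

\begin{proposition*}
Let $|a_n|\le1$ and $N\le T^2$. If $R$ is a trigonometric polynomial on $\mathbb T^N$ with at most $T$ terms, then
\[ \Big|\int_{\mathbb T^N}\Big(\sum_{n=1}^N\frac{a_nz_n}{\sqrt n}\Big)|R(z)|^2\,dz\Big|
\ll\sqrt{\log T\log_2T}\int_{\mathbb T^N}|R(z)|^2\,dz. \]
\end{proposition*}

The reason is that a small bias $\rho$ in one variable costs about $\rho^2$ in the logarithm of the probability, but about $\rho^2\log(1/\rho)$ in the logarithm of the number of terms of $R$. For a sum over primes, this extra logarithm accounts for the distance between \eqref{eq:BS} and the conjecture of \cite{FGH}. In our problem it costs a power of $\log T$.

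We use a weight of very high degree in $t$, and we never expand it. A change of $\alpha$ by $U/T$ rotates the terms with $n$ much smaller than $U$ and hardly affects those with $n$ much larger than $U$. Choosing the digits of $\alpha$ one after the other, we may thus treat successive ranges of $n$ as steps of a martingale, as in a Riesz product. Mean values of low degree show that each step behaves correctly with high probability. However, the exceptional sets are far larger than the set on which the weight is concentrated. We resolve this by controlling the conditional probability of each exceptional set at an earlier time, outside a much smaller exceptional set, and repeating about $\sqrt{\log_2T}$ times. Each repetition only doubles the degree. The guiding idea, that randomness can be used again when little has been learned about it, comes from the theory of pseudorandom generators \cite{IZ,NZ}.

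Section~\ref{sec:conv} contains a convolution formula, in the spirit of \cite{BS2}, which isolates the relevant ranges of $n$. Section~\ref{sec:mean} supplies the mean values of low degree, and Section~\ref{sec:weight} treats the weight. The two theorems are proved in Section~\ref{sec:proofs} and the Proposition in Section~\ref{sec:prop}.

We emphasize that we have not improved \eqref{eq:BS}. Our argument needs a deformation that moves one range of terms while keeping another fixed. For a sum over primes at a given height, we know of no such deformation that covers enough primes. For the same reason, our proof does not apply to any specified $\alpha$.

\section{A convolution formula}\label{sec:conv}

Let $(a_n)$ be as in Theorem~\ref{thm:general}. We assume from now on that $T$ is sufficiently large, and set
\[ \ell:=\lceil\log_2T\rceil,\quad h:=\lceil\sqrt\ell\,\rceil,\quad b:=\lceil e^h\rceil,\quad d:=80\,\ell\,2^h,\quad M:=T^{1/(10d^2)}. \]
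Then
\begin{equation}\label{eq:sizes}
b^h\ge\log T,\qquad b\le\cL^{0.51},\qquad d\le\cL^{0.35},\qquad \ell=\cL^{o(1)}.
\end{equation}
We call an integer $J$ \emph{admissible} if
\[ J\ge\ell\qquad\text{and}\qquad\Lambda:=\frac{\log M}{40J}\ge b\ell^2. \]
In that case
\begin{equation}\label{eq:dd}
2J\le\log T\qquad\text{and}\qquad d^d\le e^{\Lambda/10}.
\end{equation}
We fix an admissible $J$. All estimates below are uniform in $J$.

For $1\le j\le4J$ we put
\[ N_j:=M^{1/2}e^{4(4J-j)\Lambda}\qquad\text{and}\qquad U_j:=e^{\Lambda}N_j. \]
Thus $\sum_{i>j}U_i\le2U_{j+1}$ for $j<4J$, and $\sum_iU_i\le M$. Let $\cJ$ be the set of integers $j$ with $2J<j<4J$. With $\Delta(x):=\max(1-|x|,0)$ and $x_j:=\log N_j-\Lambda$, we define
\[ w_j(x):=\Delta\Big(\frac{j-3J}{J}\Big)\Delta\Big(\frac{x-x_j}{\Lambda}\Big),\qquad w:=\sum_{j\in\cJ}w_j. \]
The function $w_j(\log n)$ vanishes unless $e^{-2\Lambda}N_j<n<N_j$. For $j$ in $\cJ$ these ranges are disjoint and lie in $[M^{1/2},M^{7/10}]$. For $0<\alpha\le1$ and $N\ge M$, we write
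\[ D(t):=\sum_{0\le n\le N}\frac{a_n}{(n+\alpha)^{1/2+it}},\qquad
F(t):=\sum_{n\ge0}\frac{a_nw(\log(n+\alpha))}{(n+\alpha)^{1/2+it}}. \]

\begin{lemma}\label{lem:conv}
There is a function $K$ with $\int_{-\infty}^\infty|K(v)|\,dv=1$ and $|K(v)|\le J/v^2$ such that
\[ F(t)=\int_{-\infty}^\infty D(t+v)K(v)\,dv. \]
\end{lemma}

\begin{proof}
Take
\[ K(v):=e^{ix_{3J}v}\cdot\frac{2\sin^2(\Lambda v/2)}{\pi\Lambda v^2}\cdot\sum_{|k|<J}\Delta\Big(\frac kJ\Big)e^{4ik\Lambda v}. \]
The second factor has Fourier transform $\Delta(x/\Lambda)$, so $\int K(v)e^{-ivx}\,dv=w(x)$. This gives the formula. The third factor is a Fej\'er kernel, with values in $[0,J]$. Hence $|K(v)|\le J/v^2$ and $\int|K|=w(x_{3J})=1$.
\end{proof}

\section{Mean values of low degree}\label{sec:mean}

Consider the torus whose points are pairs $\bz=(z,z')$, with unimodular coordinates $z_n$ and $z_n'$ for $M^{1/2}\le n\le M$. We write $\langle P\rangle$ for the mean of a function $P$ with respect to Haar measure. Given $\alpha_0$ in $[-1,1]$, we set $\omega_n:=1/(n+\alpha_0)$ and let $\tau_u$ be the rotation that multiplies both $z_n$ and $z_n'$ by $e^{-iu\omega_n}$. We will use the averaging operators
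\[ A_UP:=\frac1U\int_0^UP\circ\tau_u\,du. \]

For $j$ in $\cJ$, a \emph{$j$-form} is a function
\[ X(\bz)=\Real\sum_{M^{1/2}\le n\le N_j}(\beta_nz_n+\beta_n'z_n'),\qquad
|\beta_n|,|\beta_n'|\le(dn\log T)^{-1/2}. \]
Let $\cC_j(m)$ be the closed convex hull of the functions $\pm X_1\cdots X_k$, where $0\le k\le m$ and the $X_i$ are $j$-forms. This class is preserved by $\tau_u$ and $A_U$, and the square of an element of $\cC_j(m)$ lies in $\cC_j(2m)$. The squared moduli of the coefficients of a $j$-form sum to at most $1/d$, so its $L^d$ norm is at most $1$ by Khinchin's inequality. By H\"older's inequality,
\begin{equation}\label{eq:mean1}
|\langle P\rangle|\le1\qquad\text{for $P$ in $\cC_j(d)$.}
\end{equation}

\begin{lemma}\label{lem:var}
\textup{(a)} If $X_1,\dots,X_k$ are $j$-forms and $k\le d$, then $\langle X_1\cdots X_k\rangle$ differs by at most $d^{d/2+2}M^{-1/2}$ from the corresponding moment of centered Gaussian variables with covariances $\langle X_iX_{i'}\rangle$.

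\textup{(b)} If $P$ is in $\cC_j(d/2)$ and $N_j\le U\le M$, then
\[ \big\langle(A_UP-\langle P\rangle)^2\big\rangle\le d^d(N_j/U)^{1/2}. \]
\end{lemma}

\begin{proof}
(a) We compare the coordinates of $\bz$ with independent standard complex Gaussian variables. The product $X_1\cdots X_k$ is an average of $2^k$ products of complex linear forms and their conjugates. In both models, such a product has mean zero unless it contains $q=k/2$ factors of each kind. After expansion, a monomial contributes only if its $q$ conjugated indices are a rearrangement of the other $q$. Its Haar mean is then $1$, while its Gaussian mean is the number of permutations that effect the rearrangement. These agree if the $q$ indices are distinct. For a given permutation and a given pair of equal indices, the sum of the moduli of the coefficients is at most $M^{-1/2}$ by the Cauchy--Schwarz inequality. The total difference is therefore at most $q!\,q^2M^{-1/2}$.

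(b) By convexity we may assume that $P=X_1\cdots X_k$. The quantity to be estimated is the average over $0\le u,v\le U$ of the covariance of $P\circ\tau_u$ and $P\circ\tau_v$. We apply (a) and Wick's formula. The pairings that do not connect the two copies of $P$ cancel. There are at most $d^{d/2}$ other pairings, and each has a connecting pair. The covariance is thus
\begin{equation}\label{eq:cov}
\ll d^{d/2}\sum_{i,i'\le k}|\rho_{i,i'}(u-v)|+d^{d/2+2}M^{-1/2},
\end{equation}
where $\rho_{i,i'}(u):=\langle(X_i\circ\tau_u)X_{i'}\rangle$. This function has the form $\Real\sum\gamma_ne^{-iu\omega_n}$, where $M^{1/2}\le n\le N_j$ and $|\gamma_n|\le1/(n\log T)$. Since $|\omega_n-\omega_{n'}|\ge|n-n'|/(2nn')$, we get
\[ \frac1U\int_0^U\rho_{i,i'}(u-v)^2\,du
\le\frac1{\log^2T}\Big(2M^{-1/2}+\frac4U\sum_{\substack{n,n'\le N_j\\ n\ne n'}}\frac1{|n-n'|}\Big)\le\frac{N_j}U. \]
Here we used that $M^{-1/2}\le N_j/U$. Inserting this into \eqref{eq:cov}, we obtain (b).
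\end{proof}

The next lemma is the only place where a Diophantine property of the shift is needed. Fix $T_0$ in $[T,2T]$, and let $t$ and $t'$ be independent and uniformly distributed on $I:=[T_0,T_0+\sqrt T]$. Let $\bz^{(0)}$ be the random point with coordinates
\[ z_n^{(0)}:=(n+\alpha_0)^{-it},\qquad z_n'^{(0)}:=(n+\alpha_0)^{-it'}. \]

\begin{lemma}\label{lem:indep}
For all $\alpha_0$ in $[-1,1]$ outside a set of measure at most $1/M$, we have
\[ \big|\E P(\bz^{(0)})-\langle P\rangle\big|\le1/M \]
for every $j$ in $\cJ$ and every $P$ in $\cC_j(d)$.
\end{lemma}

\begin{proof}
Let $(e_n)$ be a nonzero integer vector, indexed by $M^{1/2}\le n\le M$, with $\sum|e_n|\le d$. There are at most $(3M)^d$ such vectors. The polynomial
\[ p(x):=\prod_{e_n>0}(n+x)^{e_n}-\prod_{e_n<0}(n+x)^{-e_n} \]
is nonzero, has integer coefficients, and has degree at most $d$. If
\begin{equation}\label{eq:small}
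\Big|\sum_ne_n\log(n+\alpha_0)\Big|<T^{-1/4},
\end{equation}
then $|p(\alpha_0)|<(2M)^dT^{-1/4}<1$, and so $\alpha_0$ is within $2MT^{-1/(4d)}$ of a root of $p$. As $T^{1/(4d)}=M^{5d/2}$, the set of $\alpha_0$ satisfying \eqref{eq:small} for some $(e_n)$ has measure at most $4dM(3M)^dM^{-5d/2}\le1/M$.

For any other $\alpha_0$, a nontrivial character of the torus of degree at most $d$ has expectation at most $2T^{-1/4}$ in modulus at $\bz^{(0)}$. The moduli of the Fourier coefficients of $P$ sum to at most $M^{d/2}$, and $2M^{d/2}T^{-1/4}\le1/M$.
\end{proof}

\section{The weight and its first two moments}\label{sec:weight}

In this section, $\alpha_0$ is fixed and lies outside the exceptional set of Lemma~\ref{lem:indep}. Let $u_1,\dots,u_{4J}$ be independent of each other and of $t,t'$, with $u_j$ uniform on $[0,U_j]$. We set $\bz^{(j)}:=\tau_{u_j}\bz^{(j-1)}$ and let $\cF_j$ be the $\sigma$-algebra generated by $t,t',u_1,\dots,u_j$.

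For $j$ in $\cJ$ we define
\[ X_j(z):=\frac1{\sqrt\Lambda}\Real\sum_n\frac{a_nw_j(\log n)}{\sqrt n}z_n,\qquad\sigma_j^2:=\langle X_j^2\rangle. \]
The hypothesis on $(a_n)$ gives $\sum_{x<n\le Cx}|a_n|^2/n\gg1$ for some constant $C$ and all large $x$. Consequently,
\begin{equation}\label{eq:sigma}
\sigma_j^2\le\frac12\qquad\text{and}\qquad\sum_{j\in\cJ}\sigma_j^2\gg J.
\end{equation}
The effect of the later rotations on $X_j$ is measured by
\[ \Theta_j(z):=2U_{j+1}\int_0^{2U_{j+1}}\Big(\frac{\partial}{\partial v}X_j(\tau_vz)\Big)^2dv. \]
Indeed, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:osc}
|X_j(z^{(4J)})-X_j(z^{(j)})|\le\Theta_j(z^{(j)})^{1/2}.
\end{equation}
We have $2U_{j+1}\omega_n\le3e^{-\Lambda}$ whenever $w_j(\log n)\ne0$. Thus $\Theta_j$ is an average of squares of real linear forms whose coefficients are at most $3e^{-\Lambda}$ times those of $X_j$ in modulus. In particular, $\langle\Theta_j\rangle\le9e^{-2\Lambda}$.

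We now put
\[ y_j(z):=\begin{cases}\exp\big(X_j(z)-\sigma_j^2/2\big)&\text{if $|X_j(z)|\le\ell$ and $\Theta_j(z)\le\ell^{-2}$},\\ 0&\text{otherwise},\end{cases} \]
and define the weights
\[ W:=\prod_{j\in\cJ}y_j(z^{(j)}),\qquad W':=\prod_{j\in\cJ}y_j(z'^{(j)}). \]
Our aim is to show that both $W$ and $WW'$ have expectation close to $1$.

Let $\kappa$ be the largest integer with $4b^{\kappa-1}\le2J$. Then $1\le\kappa\le h$ by \eqref{eq:sizes} and \eqref{eq:dd}. We set
\[ g_k:=b^k\quad(0\le k<\kappa),\qquad g_\kappa:=2J,\qquad\varepsilon_k:=e^{-g_k\Lambda/10}, \]
so that
\begin{equation}\label{eq:g}
4g_k\le g_{k+1}\le4bg_k\qquad(0\le k<\kappa).
\end{equation}
The following lemma is the main step of the proof.

\begin{lemma}\label{lem:recycle}
Let $H:=e^{2\ell}$ and $\delta:=e^{-20\ell}$. For $j$ in $\cJ$, let $Y_j$ be $\cF_j$-measurable with $0\le Y_j\le H$. Suppose that there are events $B_{j,k}$ in $\cF_{j-g_k}$, $0\le k\le\kappa$, such that
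\begin{itemize}
\item[(i)] $|\E(Y_j\mid\cF_{j-1})-1|\le\delta$ outside $B_{j,0}$;
\item[(ii)] $\Prob(B_{j,k}\mid\cF_{j-g_{k+1}})\le\varepsilon_k$ outside $B_{j,k+1}$, for $0\le k<\kappa$;
\item[(iii)] $\Prob(B_{j,\kappa})\le\varepsilon_\kappa$.
\end{itemize}
Then $\E\prod_{j\in\cJ}Y_j=1+O((\log T)^{-10})$.
\end{lemma}

\begin{proof}
Put $\widetilde Y_j:=Y_j/\E(Y_j\mid\cF_{j-1})$ outside $B_{j,0}$. Put $\widetilde Y_j:=1$ on $B_{j,0}$, and also when $j$ is not in $\cJ$. Then $0\le\widetilde Y_j\le2H$ and $\E(\widetilde Y_j\mid\cF_{j-1})=1$, so $d\Q:=\prod_j\widetilde Y_j\,d\Prob$ is a probability measure. If $\nu$ is the number of $j$ for which $B_{j,0}$ occurs, then
\[ (1-\delta)^{2J}\,\Q(\nu=0)\le\E\prod_{j\in\cJ}Y_j\le(1+\delta)^{2J}\,\E_\Q H^\nu. \]
Since $\Q(\nu\ge1)\le\E_\Q H^\nu-1$, it suffices to prove that
\begin{equation}\label{eq:goal}
\E_\Q H^\nu\le1+O(Je^{-\Lambda/20}).
\end{equation}

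Let $E_{j,k}:=B_{j,k}\setminus B_{j,k+1}$ for $k<\kappa$ and $E_{j,\kappa}:=B_{j,\kappa}$. Let $\nu_k$ be the number of $j$ for which $E_{j,k}$ occurs. Then $\nu\le\nu_0+\dots+\nu_\kappa$, and H\"older's inequality gives
\[ \E_\Q H^\nu\le\max_k\E_\Q S^{\nu_k},\qquad S:=H^{h+1}. \]
Because $\Lambda\ge b\ell^2$, we have
\begin{equation}\label{eq:cost}
(2HS)^{4bg_k}\le\exp\big(8\ell(h+3)bg_k\big)\le\varepsilon_k^{-1/2}\qquad(0\le k\le\kappa).
\end{equation}

Suppose first that $k<\kappa$, and write $g:=g_{k+1}$. The event $B_{j,k+1}$ belongs to $\cF_{j-g}$, so (ii) implies that
\[ \Q(E_{j,k}\mid\cF_{j-g})=\E\Big(\mathbf 1_{E_{j,k}}\prod_{j-g<i\le j}\widetilde Y_i\ \Big|\ \cF_{j-g}\Big)\le(2H)^g\varepsilon_k. \]
Only the last $g$ factors of the density enter this bound. We split $\nu_k$ into parts $\nu_{k,a}$ according to the residue $a$ of $j$ modulo $g$. H\"older's inequality, followed by successive conditioning within one residue class, gives
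\[ \E_\Q S^{\nu_k}\le\max_a\E_\Q S^{g\nu_{k,a}}\le\big(1+(2HS)^g\varepsilon_k\big)^{2J}\le\big(1+\varepsilon_k^{1/2}\big)^{2J}, \]
where we used \eqref{eq:g} and \eqref{eq:cost}. For $k=\kappa$, we bound the whole density by $(2H)^{2J}$. Since $g_\kappa=2J$, (iii) and \eqref{eq:cost} give
\[ \E_\Q S^{\nu_\kappa}\le1+(2HS)^{2J}\,2J\varepsilon_\kappa\le1+2J\varepsilon_\kappa^{1/2}. \]
As $\varepsilon_k^{1/2}\le e^{-\Lambda/20}$ for every $k$, this proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:moments}
Both $\E W$ and $\E(WW')$ are $1+O((\log T)^{-10})$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:recycle} twice, with $Y_j=y_j(z^{(j)})$ and with $Y_j=y_j(z^{(j)})y_j(z'^{(j)})$. The same events $B_{j,k}$ serve in both cases.

Fix $j$ in $\cJ$, and consider the $O(\ell)$ functions
\begin{equation}\label{eq:stat}
\Theta_j(z),\quad\Theta_j(z'),\quad X_j(z)^m,\quad X_j(z')^m,\quad\big(X_j(z)+X_j(z')\big)^m\qquad(1\le m\le40\ell).
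\end{equation}
After division by $(d\log T)^{20\ell}$, each of them belongs to $\cC_j(40\ell)$. Let $P_0$ be any one of these normalized functions. With $g_{-1}:=0$, we define recursively, for $0\le k\le\kappa$,
\[ Z_k:=\frac12\Big(\Big(\prod_{j-g_k<i\le j-g_{k-1}}A_{U_i}\Big)P_k-\langle P_k\rangle\Big),\qquad P_{k+1}:=Z_k^2. \]
The definition is arranged so that
\begin{equation}\label{eq:cond}
\E\big(P_k(\bz^{(j-g_{k-1})})\mid\cF_{j-g_k}\big)=\langle P_k\rangle+2Z_k(\bz^{(j-g_k)}).
\end{equation}
By induction and \eqref{eq:mean1}, both $P_k$ and $Z_k$ lie in $\cC_j(40\ell\,2^k)$, which is contained in $\cC_j(d/2)$ for $k\le\kappa$. The longest average in $Z_k$ has length $U_{j-g_k+1}\ge e^{g_k\Lambda}N_j$. Hence Lemma~\ref{lem:var}(b) and \eqref{eq:dd} give
\begin{equation}\label{eq:Z}
\langle Z_k^2\rangle\le d^de^{-g_k\Lambda/2}\le\varepsilon_k^4.
\end{equation}
Let $B_{j,k}$ be the event that $|Z_k(\bz^{(j-g_k)})|>\varepsilon_k$ for at least one choice of $P_0$.

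If $k<\kappa$, then $\varepsilon_{k+1}\le\varepsilon_k^4$ by \eqref{eq:g}. Outside $B_{j,k+1}$, we therefore infer from \eqref{eq:cond} and \eqref{eq:Z} that
\[ \E\big(Z_k(\bz^{(j-g_k)})^2\mid\cF_{j-g_{k+1}}\big)\le\varepsilon_k^4+2\varepsilon_{k+1}\le3\varepsilon_k^4. \]
By Chebyshev's inequality, the conditional probability of $B_{j,k}$ is then $O(\ell\varepsilon_k^2)$, and (ii) follows. For (iii), we condition on the $u_i$ and apply Lemma~\ref{lem:indep} to a rotation of $Z_\kappa^2$. Since $\varepsilon_\kappa^4=M^{-1/50}$, we get
\[ \E Z_\kappa(\bz^{(j-g_\kappa)})^2\le\varepsilon_\kappa^4+1/M\le2\varepsilon_\kappa^4, \]
and we use Chebyshev's inequality again.

It remains to check (i). For the rest of the proof, expectations are conditional on $\cF_{j-1}$, we work outside $B_{j,0}$, and functions are evaluated at $\bz^{(j)}$. We have $(d\log T)^{20\ell}\le e^{40\ell^2}$ and $\Lambda\ge b\ell^2$. By \eqref{eq:cond} with $k=0$ and Lemma~\ref{lem:var}(a), the expectations of the powers in \eqref{eq:stat} are therefore within $e^{-100\ell}$ of the corresponding Gaussian moments. Likewise, the expectations of $\Theta_j(z)$ and $\Theta_j(z')$ are at most $e^{-100\ell}$.

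In both cases we can write $Y_j=e^{X-\sigma^2/2}\mathbf 1_G$. Here $X$ is either $X_j(z)$ or $X_j(z)+X_j(z')$, we have $\sigma^2=\langle X^2\rangle\le1$, and $|X|\le2\ell$ on $G$. Markov's inequality, applied to $\Theta_j$ and $X_j^{2\ell}$, shows that the complement of $G$ has probability
\[ \ll\ell^2e^{-100\ell}+(2\ell)^\ell\ell^{-2\ell}\ll e^{-90\ell}. \]
Let $p(x):=\sum_{m\le20\ell}x^m/m!$. For $|x|\le2\ell$ we have
\[ |e^x-p(x)|\le e^{2\ell}(e/10)^{20\ell}\le e^{-24\ell}. \]
The moment estimates give
\[ \E p(X)=e^{\sigma^2/2}+O(e^{-24\ell})\qquad\text{and}\qquad\E p(X)^2\le\sum_{m\le40\ell}\frac{2^m}{m!}|\E X^m|\ll1. \]
By the Cauchy--Schwarz inequality, the complement of $G$ contributes $O(e^{-45\ell})$ to $\E p(X)$. Hence $\E Y_j=1+O(e^{-24\ell})$, which gives (i).
\end{proof}

\section{Proofs of Theorems~\ref{thm:lerch} and~\ref{thm:general}}\label{sec:proofs}

We first interpret the rotations as a change of the shift.

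\begin{lemma}\label{lem:short}
Let $J$ be admissible, $T\le T_0\le2T$, and $I=[T_0,T_0+\sqrt T]$. For all $\alpha$ in $(0,1]$ outside a set of measure $O((\log T)^{-10})$,
\begin{equation}\label{eq:short}
\meas\big\{t\in I:\ |F(t)|\ge J\sqrt\Lambda/\ell\big\}\ge\tfrac14e^{-2J\ell}\sqrt T.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha_0$ be uniform on $[-1,1]$ and independent of the other variables. Put
\[ u:=u_1+\dots+u_{4J},\qquad\alpha:=\alpha_0+u/T_0. \]
Since $0\le u\le M$, the law of $\alpha$ has density $1/2$ on $(0,1]$. For $t$ in $I$ and $M^{1/2}\le n\le M$, we have
\[ t\log(n+\alpha)=t\log(n+\alpha_0)+u\omega_n+O(M^2T^{-1/2}). \]
Moreover, replacing $w(\log(n+\alpha))(n+\alpha)^{-1/2}$ by $w(\log n)n^{-1/2}$ causes an error $O(n^{-3/2})$. Thus, when $0<\alpha\le1$,
\begin{equation}\label{eq:FX}
\Real F(t)=\sqrt\Lambda\sum_{j\in\cJ}X_j(z^{(4J)})+O(1).
\end{equation}

Let $\overline W$ be the average of $W$ over $t$, with $\alpha_0$ and the $u_i$ fixed. Then $\overline W^2$ is the average of $WW'$ over $t$ and $t'$. By Lemmas~\ref{lem:indep} and~\ref{lem:moments} and Chebyshev's inequality, $\overline W\ge1/2$ with probability $1-O((\log T)^{-10})$. Since $W\le e^{2J\ell}$, this forces $W\ge1/4$ on a proportion at least $e^{-2J\ell}/4$ of $I$. For such $t$, the definition of $W$, \eqref{eq:osc}, and \eqref{eq:sigma} show that
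\[ \sum_{j\in\cJ}X_j(z^{(4J)})\ge\frac12\sum_{j\in\cJ}\sigma_j^2-\log4-\frac{2J}\ell\ge\frac{2J}\ell. \]
In view of \eqref{eq:FX}, we get \eqref{eq:short} whenever $\overline W\ge1/2$ and $0<\alpha\le1$. The validity of \eqref{eq:short} depends only on $\alpha$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We begin with $T=(6/5)^k$ for integers $k$. Choose $\lfloor\sqrt T/5\rfloor$ nonoverlapping intervals of length $\sqrt T$ in $[6T/5,7T/5]$. By Lemma~\ref{lem:short} and Markov's inequality, the set of $\alpha$ for which \eqref{eq:short} fails on more than half of them has measure $O(k^{-10})$. There are $O(k)$ admissible values of $J$. By the Borel--Cantelli lemma, almost every $\alpha$ has the following property: for all large $k$ and all admissible $J$, the set
\[ \mathcal E:=\big\{6T/5\le t\le7T/5:\ |F(t)|\ge J\sqrt\Lambda/\ell\big\} \]
has measure $\gg Te^{-2J\ell}$. We fix such an $\alpha$.

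Now let $T_*$ be any large number, and let $N$ and $V$ be as in the theorem with $T_*$ in place of $T$. Choose $T=(6/5)^k$ with $T_*\le T<6T_*/5$, and take
\[ J:=\Big\lceil\frac{(40\,d\ell V)^2}{\log T}\Big\rceil. \]
Then $J\ge\ell$, and \eqref{eq:sizes} gives
\[ \Lambda=\frac{\log T}{400d^2J}\gg\frac{\cL^2}{d^4\ell^2}\ge\cL^{0.59}. \]
So $J$ is admissible. Also, $J\sqrt\Lambda/\ell=\sqrt{J\log T}/(20d\ell)\ge2V$.

Let $\mathcal G$ be the set of $t$ in $[T_*,2T_*]$ with $|D(t)|\ge V+1$. Every point of $\mathcal E$ is at distance at least $T_*/5$ from the complement of $[T_*,2T_*]$. Since $D(t)\ll_\alpha\sqrt N$, that complement contributes $o(1)$ to the integral in Lemma~\ref{lem:conv}. For $t$ in $\mathcal E$ we therefore have
\[ 2V\le|F(t)|\le V+2+\int_{\mathcal G}|D(v)K(v-t)|\,dv. \]
We integrate over $\mathcal E$ and apply the Cauchy--Schwarz inequality. The mean value theorem of Montgomery and Vaughan \cite{MV} gives
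\[ \int_{T_*}^{2T_*}|D(v)|^2\,dv\ll\sum_{0\le n\le N}\frac{T+n}{n+\alpha}\ll_\alpha T\log T, \]
and we find that
\[ Te^{-2J\ell}\ll\meas\mathcal E\le\int_{\mathcal G}|D(v)|\,dv\ll_\alpha\big(T\log T\,\meas\mathcal G\big)^{1/2}. \]
Hence $\meas\mathcal G\ge Te^{-5J\ell}$. As $J\ell\ll\cL^{0.71}V^2/\log T$, this proves \eqref{eq:measure}, even with the threshold $V$ on the left replaced by $V+1$.

To pass to the Lerch zeta function, it is now enough to know that for $N=T\log T$ and $T\le t\le2T$,
\[ L(\lambda,\alpha,1/2+it)=\sum_{0\le n\le N}\frac{e^{2\pi i\lambda n}}{(n+\alpha)^{1/2+it}}+o(1). \]
If $\lambda$ is an integer, this follows from the standard formula (see \cite{LG})
\[ \zeta(s,\alpha)=\sum_{0\le n\le N}(n+\alpha)^{-s}+\frac{(N+\alpha)^{1-s}}{s-1}+O(N^{-1/2}),\qquad s=\frac12+it,\quad|t|\le N. \]
Otherwise the series for $L(\lambda,\alpha,s)$ converges when $\Real s>0$. For $x\ge N$, the derivative of $\lambda x-(t/2\pi)\log(x+\alpha)$ is monotonic and within $1/\log T$ of $\lambda$, so it is bounded away from the integers. By the Kusmin--Landau inequality, the sums of $e^{2\pi i\lambda n}(n+\alpha)^{-it}$ over intervals beyond $N$ are $O_\lambda(1)$. Partial summation then bounds the tail of the series by $O_\lambda(N^{-1/2})$.
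\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lerch}]
Take $V=(\log T)/\cL$ in the last assertion of Theorem~\ref{thm:general}.
\end{proof}

\section{Proof of the Proposition}\label{sec:prop}

The estimate is a weighted relative of the eigenvalue bound for subsets of the Hamming cube in \cite{FT}. Write $R(z)=\sum_er(e)z^e$ with $\sum_e|r(e)|^2=1$, and regard $e$ as a random vector with law $|r(e)|^2$. Let $(q_k)$ be the conditional law of $e_n$ given the other coordinates, and put $\theta_n:=1-\max_kq_k$. Then
\[ \Big|\int_{\mathbb T^N}z_n|R(z)|^2\,dz\Big|\le\E\sum_k\sqrt{q_kq_{k+1}}\le3\,\E\sqrt{\theta_n}. \]
All but one of the $q_k$ are at most $\min(\theta_n,1/2)$, so the entropy of $(q_k)$ is $\gg\theta_n\log(2/\theta_n)$. By the chain rule, the sum over $n$ of the conditional entropies is at most the entropy of $e$. Hence
\begin{equation}\label{eq:entropy}
\sum_n\E\,\theta_n\log(2/\theta_n)\ll\log T.
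\end{equation}

Put $y:=\log T$. We split $\E\sum_n\sqrt{\theta_n/n}$ into three parts. The terms with $n\le y$ contribute $O(\sqrt y)$. If $\theta_n>\sqrt{y/n}$, then $\sqrt{\theta_n/n}\le\theta_n/\sqrt y$, and these terms contribute $O(\sqrt y)$ by \eqref{eq:entropy}. For the remaining terms, $\log(2/\theta_n)\ge\frac12\log(2n/y)$. By the Cauchy--Schwarz inequality and \eqref{eq:entropy}, their contribution is
\[ \ll\sqrt{\log T}\Big(\sum_{y<n\le T^2}\frac1{n\log(2n/y)}\Big)^{1/2}\ll\sqrt{\log T\log_2T}. \]
This proves the Proposition.

\begin{thebibliography}{YZZ}

\bibitem[A]{A} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function along vertical lines}, Math. Ann. \textbf{365} (2016).

\bibitem[BS1]{BS1} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017).

\bibitem[BS2]{BS2} A. Bondarenko and K. Seip, \emph{Extreme values of the Riemann zeta function and its argument}, Math. Ann. \textbf{372} (2018); arXiv:1704.06158.

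\bibitem[BT]{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. London Math. Soc. \textbf{119} (2019).

\bibitem[FGH]{FGH} D. W. Farmer, S. M. Gonek, and C. P. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. \textbf{609} (2007).

\bibitem[FT]{FT} J. Friedman and J.-P. Tillich, \emph{Generalized Alon--Boppana theorems and error-correcting codes}, SIAM J. Discrete Math. \textbf{19} (2005).

\bibitem[GLS]{GLS} R. Garunk\v{s}tis, A. Laurin\v{c}ikas, and J. Steuding, \emph{On the mean square of Lerch zeta-functions}, Arch. Math. \textbf{80} (2003).

\bibitem[HS]{HS} W. Heap and A. Sahay, \emph{The fourth moment of the Hurwitz zeta function}, J. Reine Angew. Math. (2025); arXiv:2405.10888.

\bibitem[IZ]{IZ} R. Impagliazzo and D. Zuckerman, \emph{How to recycle random bits}, Proc. 30th IEEE Symposium on Foundations of Computer Science, 1989.

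\bibitem[LG]{LG} A. Laurin\v{c}ikas and R. Garunk\v{s}tis, \emph{The Lerch Zeta-function}, Kluwer, Dordrecht, 2002.

\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974).

\bibitem[NZ]{NZ} N. Nisan and D. Zuckerman, \emph{Randomness is linear in space}, J. Comput. System Sci. \textbf{52} (1996).

\bibitem[RS1]{RS1} K. Ramachandra and A. Sankaranarayanan, \emph{Omega-theorems for the Hurwitz zeta-function}, Arch. Math. \textbf{53} (1989).

\bibitem[RS2]{RS2} K. Ramachandra and A. Sankaranarayanan, \emph{Note on a paper by H. L. Montgomery. II}, Acta Arith. \textbf{58} (1991).

\bibitem[So]{So} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. \textbf{342} (2008).

\bibitem[YZZ]{YZZ} Q. Yang, S. Zhao, and G.-L. Zhou, \emph{Large values of the Hurwitz zeta function with rational parameter}, arXiv:2609.25985.

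\end{thebibliography}

\end{document}
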